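\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ent}{\mathsf{h}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Compute-and-Forward Approaches the Cut-Set Bound on Every Gaussian Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rate at which the receivers of a Gaussian network can decode finite-field linear equations of the transmitted data. Existing strategies depend on arithmetic properties of the channel gains. We show that every Gaussian network can emulate a noiseless linear network over a finite field in which each cut keeps a fraction $1-\epsilon$ of its value, less a constant that depends only on $\epsilon$ and the number of nodes. Hence, when messages may be split into substreams, the computation capacity equals the cut-set bound to first order, uniformly over all gains and topologies. This gives the exact diversity-multiplexing tradeoff for $L$ transmitters and any number $M\le L$ of receivers. Under complex Rayleigh fading it is $L(1-r)$ with user cooperation and $M(1-r)$ without. We also prove that $\epsilon$ cannot be zero: on explicit two-by-two channels, every non-cooperative code falls short of the cut-set bound by order $\sqrt{\log \mathrm{SNR}}$ bits. One overheard link between the transmitters reduces this loss to a constant.
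\end{abstract}

\section{Introduction}
A wireless receiver hears a noisy, real-valued combination of the signals around it. Linear network coding, by contrast, is designed for networks whose nodes receive exact combinations over a finite field. {\em Compute-and-forward} \cite{NG} seeks to turn the first kind of network into the second. Each receiver removes the noise by decoding linear equations of the messages, and what remains is algebra.

The obstacle is arithmetic. Lattice codes are closed under integer combinations, and channel gains are not integers. Scaling at the transmitters can repair the mismatch at one receiver, but not at several. For almost every square channel matrix, however large, the lattice strategy of \cite{NG} achieves fewer than two degrees of freedom \cite{NW}. Niesen and Whiting \cite{NW} recovered the full degrees of freedom by splitting the messages into substreams and aligning them. Their theorem holds for almost every fixed channel, with constants that depend on the channel. It does not control the rare channel realizations that determine reliability under slow fading.

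Nokleby and Aazhang \cite{NA} proposed to fight this non-integer penalty by letting the transmitters overhear one another. They bounded the diversity-multiplexing tradeoff (DMT) of $L$ cooperating transmitters above by $L(1-r)$, and they gave lower bounds for a single receiver. They left the case of several receivers open, and they suggested combining cooperation with the alignment strategy of \cite{NW}.

Our main result is that, to first order, the arithmetic of the gains never matters. Every Gaussian network can emulate a linear finite-field network with nearly the same cut values, with no exceptional set of gains and with constants that do not depend on the gains. From this we obtain the first-order computation capacity of an arbitrary network and the exact DMT for any number of receivers. As in the scheme of \cite{NW}, the decoded equations may mix the substreams of a message. We show by example that this freedom is needed to reach the cut-set bound.

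The strategy modulates data onto polynomials in the gains. Arguments based on Diophantine approximation require that no such polynomial be unusually small. We allow the polynomials to have any magnitudes. We construct a basis that exposes all of their near-cancellations, and we repeat this basis over a geometric sequence of scales. A basis element carries data at the scales that place it between the noise floor and the power limit. The number of these scales is essentially independent of its magnitude.

We also show that the non-integer penalty survives at second order, for every code, and that cooperation removes it in the two-by-two network.

\subsection{Related work}
Avestimehr, Diggavi, and Tse \cite{ADT} introduced the linear deterministic model of wireless networks. That model can miss a constant fraction of a Gaussian cut value \cite{AK}. Anand and Kumar \cite{AK} showed that a different deterministic model, which rounds each product of gain and input, can be emulated at a constant cost by pruning the code. Their model is not linear over a finite field. Our results show that linearity costs a vanishing fraction of each cut, but more than a constant. Zhan et al.\ \cite{ZPGS} computed linear functions at a single destination over linear deterministic networks and over networks of Gaussian multiple-access channels. Niesen, Nazer, and Whiting \cite{NNW} obtained a constant gap for compute-and-forward under fast fading.

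Signaling along monomials in the gains comes from real interference alignment \cite{MOMK,EO}. Finite-SNR versions of real alignment exclude an outage set of channels \cite{NM,OEN}. For a fixed interference channel, Stotz and B\"olcskei \cite{SB} replaced Diophantine conditions by a generic choice of a parameter of the code. Our random multipliers follow that idea. Uniformity over the gains requires the adapted bases of Section \ref{sect:tools}.

Lemma \ref{lem:prune} below combines the pruning of \cite{AK} with the linear hashing of K\"orner and Marton \cite{KM}. Lemma \ref{lem:network} adapts the random-coding argument of \cite{ADT}, with message repetition as in \cite{LKEC}. Our converse uses standard entropic sumset inequalities \cite{Tao,MK}, which we prove where needed. Sumset methods were first applied to interference channels in \cite{EO}.

\subsection{Notation}
Bold letters denote vectors and matrices, and $\norm{\cdot}$ is the Euclidean or operator norm. Logarithms are binary, $[x]^+=\max\{x,0\}$, and $\log^+x=[\log x]^+$. We write $H$ for entropy and $\ent$ for differential entropy. Elements of the prime field $\F_p$ are identified with $0,\dots,p-1$ when they are modulated. The {\em height} of an integer vector or polynomial is the largest magnitude of its coefficients.

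\subsection{Organization}
Section \ref{sect:prelim} gives the model, and Section \ref{sect:main} states the results. Section \ref{sect:tools} develops three lemmas, which Section \ref{sect:rate} uses to construct the codes. Section \ref{sect:dmt} derives the DMT. Section \ref{sect:examples} contains two examples, and Section \ref{sect:conclusion} concludes. The converses and an outage calculation are in the appendices.

\section{Preliminaries}\label{sect:prelim}
\subsection{System model}
A {\em Gaussian network} has $K$ full-duplex nodes. In each channel use, node $j$ observes
\begin{equation}
y_j=\sum_{i\ne j}h_{ij}x_i+n_j ,
\end{equation}
where the noises are independent, white, and Gaussian with unit variance. We put $\beta=1$ for a real network, and $\beta=2$ for a complex network with circularly symmetric noise. The gains are constant and known to all nodes. There are $L$ {\em transmitters} and $M$ {\em receivers}, with $1\le M\le L$. Any other node is a relay.

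Transmitter $l$ holds a message $\bb{w}_l\in\F_p^k$, and the messages are independent and uniform. Each input is a function of the node's message, if it has one, and of its past observations. Over $n$ channel uses, each node has expected energy at most $nP$.

The {\em cooperative network} of \cite{NA} has no relays, and the gains leaving its receivers are zero. It is described by the matrix $\bb{H}$ of gains from transmitters to receivers and the matrix $\bb{G}$ of gains among transmitters. The {\em non-cooperative network} has $\bb{G}=\bb{0}$.

\subsection{Computation capacity}
Receiver $m$ must decode
\begin{equation}
\bb{f}_m=\sum_{l=1}^L\bb{A}_{lm}\bb{w}_l,\qquad \bb{A}_{lm}\in\F_p^{k\times k}.
\end{equation}
The functions are {\em admissible} if
\begin{enumerate}
\item the map $(\bb{w}_1,\dots,\bb{w}_L)\mapsto(\bb{f}_1,\dots,\bb{f}_M)$ is onto, and
\item for each $l$, the map $\bb{w}_l\mapsto(\bb{A}_{l1}\bb{w}_l,\dots,\bb{A}_{lM}\bb{w}_l)$ is one-to-one.
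\end{enumerate}
For $M=L$ this says that the equations determine the messages. For $M=1$ it says that, after relabeling the messages, the receiver decodes their sum. The rate of a code is $(k/n)\log p$. The {\em computation capacity} $C$ is the supremum of the rates achieved, with vanishing error probability, by sequences of codes with admissible functions. The field and the functions are part of the code.

These are the two requirements of \cite{NA}, namely full rank and no ignored transmitter. The difference is that \cite{NA} uses {\em scalar} coefficients $\bb{A}_{lm}=a_{lm}\bb{I}$, whereas we admit the matrix coefficients that signal alignment produces. Our upper bounds cover both classes.

\subsection{Linear emulation}
A {\em linear network} over $\F_p$ takes a vector $\bb{u}_l$ at each input $l$ and delivers $\sum_l\bb{B}_{lm}\bb{u}_l$ at each output $m$. A channel {\em emulates} this network in $n$ uses with error $\eta$ if there are separate encoders and decoders such that, for every choice of the $\bb{u}_l$, all outputs are decoded correctly with probability at least $1-\eta$. The encoders and decoders may share a random dither, and the input constraint must hold for every value of the dither. For a set $\cl{S}$ of inputs and a set $\cl{T}$ of outputs, the {\em normalized rank} is
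\begin{equation}
R_{\cl{S},\cl{T}}=\frac{\log p}{n}\,\rank\,[\bb{B}_{lm}]_{m\in\cl{T},\,l\in\cl{S}} .
\end{equation}

\subsection{Diversity-multiplexing tradeoff}
Under slow fading, the entries of $\bb{H}$ are i.i.d. In the cooperative network, the off-diagonal entries of $\bb{G}$ are further independent copies. For $\beta=2$ the gains are standard complex Gaussians. For $\beta=1$ we follow \cite{NA} and give them the Rayleigh density $2xe^{-x^2}$, $x>0$. The DMT is
\begin{equation}
d^*(r)=-\lim_{P\to\infty}\frac{\log\Pr\{C<\frac{\beta r}{2}\log P\}}{\log P},\qquad 0<r<1 .
\end{equation}

\section{Main Results}\label{sect:main}
\subsection{Upper bound}
For a set $\Omega$ of nodes, let $\bb{H}_\Omega$ be the channel matrix from $\Omega$ to its complement. Let $L_\Omega$ count the transmitters inside $\Omega$, and let $M_\Omega$ count the receivers outside it. Define
\begin{align}
C_\Omega&=\frac{\beta}{2}\log\det(\bb{I}+P\bb{H}_\Omega\bb{H}_\Omega^*),\\
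\nu_\Omega&=\max\big\{L_\Omega+M_\Omega-L,\ \bb{1}\{L_\Omega\ge1,\ M_\Omega=M\}\big\},\\
R^+&=\min_{\Omega:\,\nu_\Omega>0}C_\Omega/\nu_\Omega .
\end{align}
Admissibility forces $\nu_\Omega$ messages' worth of information across the cut. This gives the following cut-set bound, proved in Appendix \ref{app:upper}.

\begin{theorem}\label{thm:upper}
Every Gaussian network satisfies $C\le R^++\frac{\beta K}{2}\log K$.
\end{theorem}

\subsection{Achievable rates}
We state the emulation theorem for a real channel whose gains absorb the transmit power.

\begin{theorem}\label{thm:emulate}
For every $K$ and $0<\epsilon<1$ there is a constant $c(K,\epsilon)$ with the following property. Consider any real channel
\[
y_m=\sum_{l=1}^Kh_{lm}x_l+n_m,\qquad 1\le m\le K,\qquad |x_l|\le1,
\]
with unit-variance Gaussian noise. Let $\bb{H}_{\cl{S},\cl{T}}$ be its matrix from inputs $\cl{S}$ to outputs $\cl{T}$. There is a prime $p$ such that, for every $\eta>0$, the channel emulates with error $\eta$ a linear network over $\F_p$ satisfying
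\begin{equation}\label{eqn:emulate}
R_{\cl{S},\cl{T}}\ \ge\ \frac{1-\epsilon}{2}\log\det\big(\bb{I}+\bb{H}_{\cl{S},\cl{T}}\bb{H}_{\cl{S},\cl{T}}^T\big)-c(K,\epsilon)
\end{equation}
for all $\cl{S}$ and $\cl{T}$ simultaneously.
\end{theorem}

The loss on each cut is measured against the value of that cut, however strong the other links may be. Network coding over the emulated network gives the computation capacity.

\begin{theorem}\label{thm:capacity}
For every Gaussian network, every $P>0$, and every $0<\epsilon<1$,
\begin{equation}
C\ \ge\ (1-\epsilon)R^+-c(\beta K,\epsilon).
\end{equation}
Thus $C/R^+\to1$ as $R^+\to\infty$, uniformly over all networks with $K$ nodes.
\end{theorem}

For fixed gains, $C_\Omega=\frac\beta2\rank(\bb{H}_\Omega)\log P+O(1)$. Also, an $a\times b$ submatrix of an invertible $L\times L$ matrix has rank at least $a+b-L$. The degrees of freedom found in \cite{NW} for almost every matrix are therefore achievable for every invertible one.

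\begin{corollary}
For every fixed network, $C/(\frac\beta2\log P)\to\min_{\nu_\Omega>0}\rank(\bb{H}_\Omega)/\nu_\Omega$. In the non-cooperative network with $L=M$, this limit is $1$ for every invertible $\bb{H}$.
\end{corollary}

\subsection{Diversity-multiplexing tradeoff}
Let $d_{a,b}$ be the piecewise-linear function with
\begin{equation}\label{eqn:dab}
d_{a,b}(0)=ab,\qquad d_{a,b}(i)=\frac\beta2(a-i)(b-i),\quad i=1,\dots,\min\{a,b\}.
\end{equation}

\begin{theorem}\label{thm:dmt}
For all $1\le M\le L$, the tradeoffs of the cooperative and non-cooperative networks are
\begin{equation}
d^*_{\mathrm c}(r)=\min_{1\le j\le M}d_{L,j}(jr),\qquad d^*_{\mathrm{nc}}(r)=\min\{d^*_{\mathrm c}(r),\,M(1-r)\}.
\end{equation}
For complex fading these reduce to
\begin{equation}
d^*_{\mathrm c}(r)=L(1-r),\qquad d^*_{\mathrm{nc}}(r)=M(1-r).
\end{equation}
\end{theorem}

The cuts that determine $d^*_{\mathrm c}$ contain all the transmitters. They would remain in force if every transmitter knew every message in advance. Cooperation over fading links therefore attains the DMT of perfect cooperation. The non-cooperative bound $1-r$ stated in \cite{NA} concerns scalar coefficients, and it does not extend to our class when $M>1$.

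\subsection{The non-integer penalty}
Consider the real two-by-two network
\begin{equation}\label{eqn:two}
y_1=x_1+x_2+n_1,\qquad y_2=hx_1+x_2+n_2,\qquad z=gx_1+n_0,
\end{equation}
where $z$ is overheard by transmitter 2. Write $C(h,g,P)$ for its computation capacity. For $h\ne1$ the cut-set bound is $\frac12\log P+O(1)$, whether or not $g=0$.

\begin{theorem}\label{thm:penalty}
Fix integers $b\ge1$ and $a\notin\{0,b\}$. There are $c_1,c_2>0$ such that the following holds for all sufficiently large integers $\kappa$. If $P=4^{\kappa^2}$ and
\begin{equation}\label{eqn:near}
|bh-a-2^{-\kappa}|<2^{-\kappa^2-\kappa},
\end{equation}
then
\begin{equation}
c_1\sqrt{\log P}\ \le\ \tfrac12\log P-C(h,0,P)\ \le\ c_2\sqrt{\log P}.
\end{equation}
Moreover, $\frac12\log P-C(h,0,P)$ is unbounded as $P\to\infty$ for every $h$ in a dense $G_\delta$ subset of $\R$.
\end{theorem}

Hence Theorems \ref{thm:emulate} and \ref{thm:capacity} are false with $\epsilon=0$. The penalty becomes bounded as soon as one transmitter hears the other.

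\begin{theorem}\label{thm:coop}
For $h\ne1$ and $g\ne0$, we have $C(h,g,P)=\frac12\log P+O(1)$ for $P\ge1$. The error term is uniform on compact sets of such pairs $(h,g)$.
\end{theorem}

\section{Linear Codes and Adapted Bases}\label{sect:tools}
\subsection{Linear codes}
We first show that a receiver need not decode its equations symbol by symbol. A small equivocation suffices.

\begin{lemma}\label{lem:prune}
Consider a memoryless channel with inputs $\bb{u}_l\in\F_p^{k_l}$ and outputs $y_m$. Let $\bb{v}_m=\sum_l\bb{\Phi}_{lm}\bb{u}_l$, and let $E=\sum_mH(\bb{v}_m|y_m)$ under independent uniform inputs. For every $\eta>0$ and all large $n$, the channel emulates with error $\eta$ a linear network with
\[
R_{\cl{S},\cl{T}}\ge\rank\,[\bb{\Phi}_{lm}]_{m\in\cl{T},\,l\in\cl{S}}\cdot\log p-|\cl{S}|(E+1).
\]
\end{lemma}
\begin{IEEEproof}
Take $n$ uses with uniform inputs, and let $\zeta>0$. Given $y_m^n$, list the sequences whose conditional probability is at least $2^{-n(H(\bb{v}_m|y_m)+\zeta)}$. The list has at most $2^{n(H(\bb{v}_m|y_m)+\zeta)}$ members, and it contains $\bb{v}_m^n$ with probability tending to one. A random linear hash with $\lceil n(H(\bb{v}_m|y_m)+2\zeta)/\log p\rceil$ rows separates $\bb{v}_m^n$ from the rest of the list except with probability at most $2^{-n\zeta}$. We can therefore fix hashes $\bb{L}_m$ such that $y_m^n$ and $\bb{L}_m\bb{v}_m^n$ determine $\bb{v}_m^n$, with total error probability at most $\eta$. For small $\zeta$ and large $n$, they have at most $n(E+1)/\log p$ rows in all.

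Restrict input $l$ to the subspace of sequences with $\bb{L}_m(\bb{I}_n\otimes\bb{\Phi}_{lm})\bb{u}_l^n=\bb{0}$ for every $m$, and add an independent uniform dither before transmission. The channel inputs are uniform, and each hash value depends only on the dithers. Each receiver thus decodes and subtracts the contribution of the dithers. Restricting one input lowers any rank by at most $n(E+1)/\log p$.
\end{IEEEproof}

To bound equivocations we use the following estimate, valid for a random vector $\bb{e}\in\R^N$ with finite second moments:
\begin{equation}\label{eqn:floor}
H(\lfloor\bb{e}\rfloor)\le\tfrac12\log\det\big(\bb{I}+\mathbb{E}\,\bb{e}\bb{e}^T\big)+O(N).
\end{equation}
To see this, add to $\lfloor\bb{e}\rfloor$ an independent vector uniform on $[0,1)^N$. The sum has differential entropy $H(\lfloor\bb{e}\rfloor)$ and lies within $\sqrt N$ of $\bb{e}$. Its cross-entropy against the centered Gaussian with covariance $\bb{I}+\mathbb{E}\,\bb{e}\bb{e}^T$ is at most the right side of (\ref{eqn:floor}).

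Next we show that the cut-set bound is achievable over a linear network.

\begin{lemma}\label{lem:network}
Fix a prime $p$ and $R>0$. Suppose that, for every $\eta>0$, a Gaussian network emulates with error $\eta$ a linear network over $\F_p$ on the same nodes, with $R_{\Omega,\Omega^c}\ge\nu_\Omega R$ for all $\Omega$. Then $C\ge R$.
\end{lemma}
\begin{IEEEproof}
Fix $T>K$ and put $N_0=2^K(T+2)^K$. Choose $q=p^\mu$ with $q-1>(L+1)N_0$. A {\em round} consists of $\mu$ uses of the linear network, which we regard as one use of the same network over $\F_q$. Let $\rho_\Omega$ be the rank across $\Omega$, let $n$ be the length of the emulation, and set $k=\lfloor(T-K)nR/\log p\rfloor$. Then $(T-K)\rho_\Omega\ge k\nu_\Omega$.

Take messages in $\F_q^k$. The {\em state} of a node is its message, if any, together with everything it has received. In each of $T$ rounds, every node sends a fresh, uniformly random linear function of its state. At the end, each receiver applies a uniformly random linear map from its state to $\F_q^k$. This defines a random linear map $\bb{f}:\F_q^{kL}\to\F_q^{kM}$.

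Fix a message tuple $\bb{w}\ne\bb{0}$. Let $\Omega_\tau$ be the set of nodes with nonzero state before round $\tau$. These sets increase, starting from the set $\Omega_1$ of transmitters with nonzero messages. In round $\tau$, the nodes in $\Omega_\tau$ send independent uniform vectors and the others send zero. Given the past, $\Omega_{\tau+1}=\Omega_\tau$ therefore has probability $q^{-\rho_{\Omega_\tau}}$. Each receiver in $\Omega_{T+1}$ outputs zero with probability $q^{-k}$, independently of the others.

There are at most $(T+2)^K$ increasing chains, and each is stationary in at least $T-K$ rounds. For each chain, pick the stationary set $\Omega$ of least rank. Its $M-M_\Omega$ receivers all lie in $\Omega_{T+1}$. Hence
\begin{equation}\label{eqn:kernel}
\Pr\{\bb{f}(\bb{w})=\bb{0}\}\le(T+2)^K\sum_{\Omega\supseteq\Omega_1}q^{-k(\nu_\Omega+M-M_\Omega)} .
\end{equation}
At most $q^{kL_\Omega}$ tuples have $\Omega_1\subseteq\Omega$, and $\nu_\Omega\ge L_\Omega+M_\Omega-L$. The expected number of nonzero kernel elements is thus at most $N_0q^{k(L-M)}$. If $\bb{f}$ is not onto, there are at least $(q-1)q^{k(L-M)}$ of them. This event has probability at most $N_0/(q-1)$.

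Now sum (\ref{eqn:kernel}) over the tuples with $\Omega_1=\{l\}$. Every $\Omega\ni l$ has $\nu_\Omega+M-M_\Omega\ge1$, so the sum is at most $N_0$. The map therefore fails to be one-to-one in $\bb{w}_l$ with probability at most $N_0/(q-1)$. By the choice of $q$, some realization of $\bb{f}$ is admissible. It remains admissible when viewed over $\F_p$.

Run this code over $T\mu$ emulations with independent dithers. The error probability is at most $T\mu\eta$, and we can fix dithers that do no worse. The rate is $k\log p/(Tn)\ge((T-K)R-\log p)/T$. Let $\eta\to0$ and then $T\to\infty$.
\end{IEEEproof}

\subsection{Adapted bases}
The next lemma replaces Diophantine assumptions. It gives a basis in which cancellation is bounded, even for vectors whose height is far larger than that of the basis. The constant does not depend on the numbers being combined.

\begin{lemma}\label{lem:basis}
Let $V=\mathbb{Q}^D$, let $V'$ be a coordinate subspace, and let $F:\mathbb{N}\to\mathbb{N}$ satisfy $F(s)\ge s$. There is $\Delta=\Delta(D,F)\ge1$ with the following property. For every $\mathbb{Q}$-linear map $\ev:V\to\R$, there are a positive integer $s\le\Delta$ and bases of $V$ and $V'$ that consist of integer vectors of height at most $s$. In either basis $(b_k)$, every integer vector $f=\sum_kc_kb_k$ of height at most $F(s)$ satisfies
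\begin{equation}\label{eqn:adapted}
|\ev(f)|\ \ge\ \Delta^{-1}|\ev(b_k)|\qquad\text{whenever }c_k\ne0 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $s_0=1$, $s_{i+1}=F(s_i)$, and $s_*=s_{2D^2+1}$. Put $\Delta=D\cdot D!\,s_*^D$. Let $\cl{Z}(s)$ be the set of integer vectors of height at most $s$.

Start from $W_0=\{0\}$. For $k=1,\dots,D$, let $e_k$ minimize $|\ev|$ on $\cl{Z}(s_*)\setminus W_{k-1}$, and put $W_k=W_{k-1}+\mathbb{Q}e_k$. The minima $\lambda_k=|\ev(e_k)|$ are nondecreasing. By Cramer's rule, a vector in $\cl{Z}(s_*)$ has coordinates of magnitude at most $D!\,s_*^D$ in the basis $(e_k)$. Therefore, for $f\in\cl{Z}(s_*)$,
\begin{equation}\label{eqn:flag}
f\notin W_{k-1}\ \Rightarrow\ |\ev(f)|\ge\lambda_k,\qquad f\in W_k\ \Rightarrow\ |\ev(f)|\le\Delta\lambda_k .
\end{equation}

For $U\in\{V,V'\}$, let $U_k^i$ be the span of $U\cap W_k\cap\cl{Z}(s_i)$. These $2D$ spaces increase with $i$, and their dimensions sum to at most $2D^2$. So for some $i\le2D^2$ we have $U_k^i=U_k^{i+1}$ for all $k$ and both $U$. Set $s=s_i$. Build a basis of $U=U_D^i$ by successively extending bases of $U_1^i\subseteq U_2^i\subseteq\cdots$ with vectors from $\cl{Z}(s)$.

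Let $f\in U\cap\cl{Z}(F(s))$ be nonzero, and let $k$ be least with $f\in W_k$. Then $f\in U_k^{i+1}=U_k^i$, so every basis vector that occurs in $f$ lies in $W_k$. Now (\ref{eqn:flag}) gives (\ref{eqn:adapted}).
\end{IEEEproof}

\section{Computation for Arbitrary Gains: Encoding Strategies and Achievable Rates}\label{sect:rate}
\subsection{Emulating a linear network}
\begin{IEEEproof}[Proof of Theorem \ref{thm:emulate}]
We choose the parameters, describe the encoding and decoding, and then bound the equivocation and the ranks. In this proof, $O(1)$ denotes a quantity bounded in terms of $K$ and $\epsilon$ alone.

{\bf Parameters:} For each pair of nonempty sets $\cl{S},\cl{T}$, let $\bb{O}_{\cl{S},\cl{T}}$ be an orthogonal matrix of right singular vectors of $\bb{H}_{\cl{S},\cl{T}}$. Thus $\bb{H}_{\cl{S},\cl{T}}\bb{O}_{\cl{S},\cl{T}}$ has orthogonal columns. Introduce an indeterminate $X_{lm}$ for each gain. Introduce also an indeterminate $Y_\rho$, with $\rho=(\cl{S},\cl{T},l,j)$, for entry $(l,j)$ of each $\bb{O}_{\cl{S},\cl{T}}$. The number $J$ of indeterminates depends only on $K$.

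Choose a point $\bb{t}\in\R^J$ with algebraically independent coordinates close to the true values of these entries, and mark the perturbed entries with a tilde. We take $\bb{t}$ so close that
\begin{equation}\label{eqn:perturb}
|\tilde h_{lm}-h_{lm}|\le\frac1K,\qquad|Y_\rho(\bb{t})|\le2,\qquad\big\|\tilde{\bb{H}}_{\cl{S},\cl{T}}\tilde{\bb{O}}_{\cl{S},\cl{T}}-\bb{H}_{\cl{S},\cl{T}}\bb{O}_{\cl{S},\cl{T}}\big\|\le1 .
\end{equation}
The perturbation serves only to ensure that no nonzero rational polynomial vanishes at $\bb{t}$.

Let $V$ and $V'$ be the spaces of rational polynomials of total degree at most $N+2$ and $N$. Their dimensions are $D=\binom{N+2+J}{J}$ and $D'=\binom{N+J}{J}$. Choose $N$ so that $D'/D\ge1-\epsilon/2$. For a positive integer $s$, define
\begin{equation}
B=D!\,s^D,\qquad W=(KD')!\,(KB)^{KD'},\qquad Z=KJD'pB,\qquad\Lambda=2(4Z+1)^D,
\end{equation}
where $p$ is the least prime for which
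\begin{equation}\label{eqn:prime}
p>W\qquad\text{and}\qquad D'\log p\ge(1-\epsilon)\log\Lambda .
\end{equation}
Such a prime exists because $\log\Lambda/\log p\to D$ as $p\to\infty$. Put $F(s)=s\max\{2DZ,D'W\}$. This function depends only on $K$ and $\epsilon$.

Apply Lemma \ref{lem:basis} with $\ev(f)=f(\bb{t})$. It gives a value of $s$, a basis $(a_\alpha)$ of $V'$, and a basis $(b_k)$ of $V$. Since $s\le\Delta$, the numbers $B,W,p,Z,\Lambda,\Delta$ are all $O(1)$.

Let $\delta_0$ be the determinant of the basis $(b_k)$, so that $1\le|\delta_0|\le B$. Write each $f\in V$ as
\[
f=\delta_0^{-1}\sum_{k=1}^D\pi_k(f)\,b_k .
\]
Multiplication by an indeterminate preserves height. By Cramer's rule, $\pi_k(X_{lm}Y_\rho a_\alpha)$ is therefore an integer of magnitude at most $B$.

{\bf Encoding:} Let $Q=1+\norm{\bb{H}}$, where $\bb{H}$ is the full channel matrix. For each {\em layer} $i\in\mathbb{Z}$, define
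\[
\cl{A}_i=\{\alpha:\Lambda^i/Q<|a_\alpha(\bb{t})|\le\Lambda^i\},\qquad\cl{K}_i=\{k:|b_k(\bb{t})|>\Lambda^i\}.
\]
We use only the finitely many layers with $\cl{A}_i\ne\emptyset$. Input $l$ consists of digits $u_{li\rho\alpha}\in\F_p$, one for each layer $i$, each $\rho$, and each $\alpha\in\cl{A}_i$. The transmitted symbol is
\begin{equation}
x_l=\gamma\sum_i\xi_i\Lambda^{-i}\varphi_{li}(\bb{t}),\qquad\varphi_{li}=\sum_\rho\sum_{\alpha\in\cl{A}_i}u_{li\rho\alpha}Y_\rho a_\alpha .
\end{equation}
Here $\gamma=1/(4JD'p)$, and the multipliers $\xi_i\in[0,1]$ are chosen below. Since $\Lambda\ge2$, every $x>0$ satisfies
\begin{equation}\label{eqn:geom}
\sum_{i:\,\Lambda^i\ge x}x\Lambda^{-i}\le2 .
\end{equation}
With (\ref{eqn:perturb}) this gives $|x_l|\le1$.

{\bf Decoding:} In layer $i$, output $m$ sees the polynomial $\psi_{mi}=\sum_lX_{lm}\varphi_{li}\in V$. Its coordinates $\pi_k(\psi_{mi})$ are integer linear forms in the digits, and they have magnitude at most $Z$. The decoder aims at the coordinates above the noise floor,
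\[
\bb{z}_m=\big(\pi_k(\psi_{mi})\big)_{i,\ k\in\cl{K}_i}.
\]
Their residues $\bb{v}_m=\bb{z}_m\bmod p$ have the form $\sum_l\bb{\Phi}_{lm}\bb{u}_l$ required by Lemma \ref{lem:prune}. For any array $\bb{z}$ with these indices, put
\[
\omega(\bb{z})=\frac{\gamma}{\delta_0}\sum_i\xi_i\Lambda^{-i}\sum_{k\in\cl{K}_i}z_{ik}b_k(\bb{t}).
\]
By (\ref{eqn:geom}), the coordinates with $k\notin\cl{K}_i$ contribute at most $2DZ$ to the received signal. The perturbation of the gains contributes at most $1$. Hence
\begin{equation}\label{eqn:received}
|y_m-n_m-\omega(\bb{z}_m)|\le2DZ+1 .
\end{equation}

{\bf Equivocation:} Let $\cl{N}$ be the number of integer arrays $\bb{e}$ with entries in $[-2Z,2Z]$ and $|\omega(\bb{e})|\le1$. We bound its mean when the $\xi_i$ are independent and uniform on $[0,1]$.

The {\em level} of $\bb{e}\ne\bb{0}$ is the least $j\ge1$ such that $|b_k(\bb{t})|\le\Lambda^{i+j}$ whenever $e_{ik}\ne0$. For each $k$, at most $j$ layers satisfy $\Lambda^i<|b_k(\bb{t})|\le\Lambda^{i+j}$. So at most $(4Z+1)^{Dj}=(\Lambda/2)^j$ arrays have level $j$.

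An array of level $j$ has an entry $e_{ik}\ne0$ with $|b_k(\bb{t})|>\Lambda^{i+j-1}$. For this $i$, the polynomial $\sum_{k'}e_{ik'}b_{k'}$ has height at most $2DZs\le F(s)$. By (\ref{eqn:adapted}), the coefficient of $\xi_i$ in $\omega(\bb{e})$ has magnitude at least $\gamma\Lambda^{j-1}/(B\Delta)$. Conditioning on the other multipliers, we get
\[
\mathbb{E}\,\cl{N}\le1+\sum_{j\ge1}\Big(\frac\Lambda2\Big)^j\frac{2B\Delta}{\gamma\Lambda^{j-1}}=1+\frac{2B\Delta\Lambda}{\gamma}=O(1).
\]
Fix multipliers for which $\cl{N}$ is at most its mean. At most $\cl{N}$ values of $\bb{z}_m$ share a value of $\lfloor\omega(\bb{z}_m)\rfloor$. By (\ref{eqn:received}) and (\ref{eqn:floor}),
\begin{equation}\label{eqn:equiv}
H(\bb{v}_m|y_m)\le\log\cl{N}+H\big(\lfloor\omega(\bb{z}_m)\rfloor-\lfloor y_m\rfloor\big)=O(1).
\end{equation}

{\bf Ranks:} Fix nonempty $\cl{S},\cl{T}$. Let $\sigma_1,\dots,\sigma_{|\cl{S}|}$ be the column norms of $\bb{H}_{\cl{S},\cl{T}}\bb{O}_{\cl{S},\cl{T}}$. Put $\Gamma=2K^3DD'BW\Delta$ and
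\[
\cl{E}_i=\{(j,\alpha):\ |a_\alpha(\bb{t})|\le\Lambda^i,\ \ \sigma_j|a_\alpha(\bb{t})|>\Gamma\Lambda^i\}.
\]
Since $\sigma_j<Q$, every such $\alpha$ lies in $\cl{A}_i$. Given a vector $\bb{c}$ indexed by $\cl{E}_i$, substitute $c_{j\alpha}$ for the digit $u_{li\rho\alpha}$ whenever $l\in\cl{S}$ and $\rho=(\cl{S},\cl{T},l,j)$. Set all other digits to zero. With $f_j=\sum_\alpha c_{j\alpha}a_\alpha$, this gives
\begin{equation}\label{eqn:steer}
\big(\psi_{mi}(\bb{t})\big)_{m\in\cl{T}}=\tilde{\bb{H}}_{\cl{S},\cl{T}}\tilde{\bb{O}}_{\cl{S},\cl{T}}\big(f_j(\bb{t})\big)_j .
\end{equation}
Each $\pi_k(\psi_{mi})$ becomes an integer linear form in at most $KD'$ variables, with coefficients of magnitude at most $KB$. Let $\bb{M}_i$ be the matrix of the forms with $m\in\cl{T}$ and $k\in\cl{K}_i$. Its minors have magnitude at most $W$.

We claim that $\bb{M}_i$ has full column rank over $\mathbb{Q}$. If not, Cramer's rule gives a nonzero integer kernel vector $\bb{c}$ of height at most $W$. For this vector, the polynomials $\psi_{mi}$ with $m\in\cl{T}$ involve only basis elements with $|b_k(\bb{t})|\le\Lambda^i$. Hence
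\[
|\psi_{mi}(\bb{t})|\le K^2DD'BW\Lambda^i,\qquad|f_j(\bb{t})|\le D'W\Lambda^i .
\]
By orthogonality of the columns, (\ref{eqn:perturb}), and (\ref{eqn:steer}), every $j$ satisfies
\[
\sigma_j|f_j(\bb{t})|\le\norm{(\psi_{mi}(\bb{t}))_{m\in\cl{T}}}+\norm{(f_{j'}(\bb{t}))_{j'}}\le\Gamma\Lambda^i/\Delta .
\]
On the other hand, take $c_{j\alpha}\ne0$. The polynomial $f_j$ has height at most $D'Ws\le F(s)$. So (\ref{eqn:adapted}) gives $\sigma_j|f_j(\bb{t})|\ge\sigma_j|a_\alpha(\bb{t})|/\Delta>\Gamma\Lambda^i/\Delta$. This contradiction proves the claim.

Since $p>W$, the matrix $\bb{M}_i$ also has full column rank modulo $p$. Different layers have disjoint digits and disjoint output coordinates. The rank of $[\bb{\Phi}_{lm}]_{m\in\cl{T},l\in\cl{S}}$ is therefore at least $\sum_i|\cl{E}_i|$.

A pair $(j,\alpha)$ lies in $\cl{E}_i$ exactly when $|a_\alpha(\bb{t})|\le\Lambda^i<\sigma_j|a_\alpha(\bb{t})|/\Gamma$. Whatever the nonzero value of $a_\alpha(\bb{t})$, this holds for at least $(\log^+\sigma_j-\log\Gamma)/\log\Lambda-1$ layers. Using (\ref{eqn:prime}), we obtain
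\[
\log p\sum_i|\cl{E}_i|\ \ge\ \frac{D'\log p}{\log\Lambda}\sum_j\log^+\sigma_j-O(1)\ \ge\ \frac{1-\epsilon}{2}\sum_j\log(1+\sigma_j^2)-O(1).
\]
Lemma \ref{lem:prune} and (\ref{eqn:equiv}) now give (\ref{eqn:emulate}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:capacity}]
Split complex signals into real and imaginary parts, and limit each real input to amplitude $\sqrt{P/\beta}$. After normalization, the network is a channel as in Theorem \ref{thm:emulate}, with $\beta K$ inputs and outputs. Group these by node. For the cut $\Omega$, inequality (\ref{eqn:emulate}) reads $R_{\Omega,\Omega^c}\ge(1-\epsilon)C_\Omega-c$, where $c=c(\beta K,\epsilon)$. Let $R=(1-\epsilon)R^+-c$, which we may assume positive. Since $\nu_\Omega$ is a nonnegative integer, $R_{\Omega,\Omega^c}\ge\nu_\Omega R$ for every $\Omega$. Apply Lemma \ref{lem:network}.
\end{IEEEproof}

\subsection{Removing the penalty by cooperation}
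Causal relaying cannot change the instantaneous gain $h$. It can, however, replace $h$ by a lower-triangular matrix with $h$ on the diagonal. We choose a matrix that, in a rotated basis, acts as half of a shift on all but one dimension.

\begin{IEEEproof}[Proof of Theorem \ref{thm:coop}]
The upper bound is Theorem \ref{thm:upper}. For the lower bound we may take $P$ large. All constants below are uniform on compact sets of pairs with $h\ne1$ and $g\ne0$.

{\bf Relay filter:} Let $\bb{e}_1,\dots,\bb{e}_N$ be the standard basis of $\R^N$. Let $\bb{S}$ be the shift, with $\bb{S}\bb{e}_j=\bb{e}_{j+1}$ for $j<N$ and $\bb{S}\bb{e}_N=\bb{0}$. Let $\bb{\Theta}=\bb{S}/2+\bb{v}\bb{e}_N^T$ be half the companion matrix of $(x-2h)^N$. Then $\norm{\bb{v}}\le(1+2|h|)^N$, and every eigenvalue of $\bb{\Theta}$ equals $h$. By the real Schur decomposition, there is an orthogonal $\bb{O}$ such that $\bb{O}^T\bb{\Theta}\bb{O}$ is lower triangular with diagonal $h$. Define
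\begin{equation}
\bb{F}=(1-h)(\bb{I}-\bb{\Theta})^{-1}-\bb{I}.
\end{equation}
Then $\bb{O}^T\bb{F}\bb{O}$ is strictly lower triangular. Let $\bb{R}=(\bb{I}-\bb{S}/2)^{-1}$, so that $\norm{\bb{R}}\le2$. Since $\det(\bb{I}-\bb{\Theta})=(1-h)^N$, the Sherman--Morrison formula gives
\[
(\bb{I}-\bb{\Theta})^{-1}=\bb{R}+(1-h)^{-N}\bb{R}\bb{v}\bb{e}_N^T\bb{R}.
\]
Thus $\bb{F}$ is the sum of a matrix of norm $O(1)$ and a matrix of rank at most one and norm $2^{O(N)}$. Take $N=\lfloor c_0\log P\rfloor$, with $c_0>0$ so small that $\norm{\bb{F}}^2/g^2\le P/2$.

{\bf Encoding:} We describe a block of $N$ uses in rotated coordinates, so that $\bb{x}$ stands for the time sequence $\bb{O}^T\bb{x}$. The noise is still white. Let $\bb{u}_1,\bb{u}_2\in\{0,\dots,p-1\}^N$, where the last entry of $\bb{u}_1$ is zero. Then $\bb{\Theta}\bb{u}_1=\bb{S}\bb{u}_1/2$. The transmitters send
\begin{equation}
\bb{x}_1=\frac{(\bb{I}-\bb{\Theta})\bb{u}_1}{1-h},\qquad\bb{x}_2=\bb{u}_2+\frac1g\bb{F}\bb{z}.
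\end{equation}
The second rule is strictly causal in time. Since $\bb{F}\bb{x}_1=\bb{u}_1-\bb{x}_1$, the noiseless parts of both signals have energy $O(Np^2)$. The forwarded noise has expected energy at most $NP/2$. By Bertrand's postulate, the power constraint can be met with an odd prime $p$ satisfying $\log p=\frac12\log P-O(1)$.

{\bf Decoding:} We have $\bb{x}_1+\bb{F}\bb{x}_1=\bb{u}_1$ and $h\bb{x}_1+\bb{F}\bb{x}_1=\bb{\Theta}\bb{u}_1$. With $\bb{n}_m'=\bb{n}_m+\bb{F}\bb{n}_0/g$, the receivers obtain
\[
\bb{y}_1=(\bb{u}_1+\bb{u}_2)+\bb{n}_1',\qquad2\bb{y}_2=(\bb{S}\bb{u}_1+2\bb{u}_2)+2\bb{n}_2'.
\]
The covariance of $\bb{n}_m'$ has one eigenvalue of size at most $2^{O(N)}$, and its other eigenvalues are $O(1)$. An integer vector is determined by its noisy version together with the integer part of the noise. By (\ref{eqn:floor}), each vector in parentheses therefore has equivocation $O(N)$.

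Modulo $p$, the map $(\bb{u}_1,\bb{u}_2)\mapsto(\bb{u}_1+\bb{u}_2,\bb{S}\bb{u}_1+2\bb{u}_2)$ is one-to-one, because $2\bb{I}-\bb{S}$ is invertible. So its total rank is $2N-1$, its rank from each transmitter is at least $N-1$, and its rank into each receiver is $N$. Apply Lemma \ref{lem:prune} with blocks as symbols, and then Lemma \ref{lem:network}. We obtain
\[
C(h,g,P)\ge\frac{(N-1)\log p-O(N)}{N}=\frac12\log P-O(1).
\]
\end{IEEEproof}

\section{Deriving the Diversity-multiplexing Tradeoff}\label{sect:dmt}
The constants in Theorems \ref{thm:upper} and \ref{thm:capacity} do not depend on the gains, so it suffices to study the outage of each cut. For an $a\times b$ matrix $\bb{H}$ with i.i.d.\ fading entries and $0<x<\min\{a,b\}$,
\begin{equation}\label{eqn:mimo}
\Pr\{\log\det(\bb{I}+P\bb{H}\bb{H}^*)<x\log P\}=P^{-d_{a,b}(x)+o(1)}.
\end{equation}
For $\beta=2$ this is the outage theorem of Zheng and Tse \cite{ZT}. Appendix \ref{app:real} treats $\beta=1$.

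\begin{IEEEproof}[Proof of Theorem \ref{thm:dmt}]
By Theorems \ref{thm:upper} and \ref{thm:capacity}, for every $R$,
\[
\Big\{R^+<R-\frac{\beta K}2\log K\Big\}\subseteq\{C<R\}\subseteq\Big\{R^+<\frac{R+c(\beta K,\epsilon)}{1-\epsilon}\Big\}.
\]
The exponents in (\ref{eqn:mimo}) are continuous, and $\epsilon$ is arbitrary. Hence $d^*(r)$ is the minimum of $d_{a,b}(\nu_\Omega r)$ over the cuts with $\nu_\Omega>0$, where $a$ and $b$ are the dimensions of the nonzero part of $\bb{H}_\Omega$. Here $a=L_\Omega$. Without cooperation $b=M_\Omega$, and with cooperation $b=M_\Omega+L-L_\Omega$.

First suppose that $\nu_\Omega=j=L_\Omega+M_\Omega-L\ge1$. Write $L_\Omega=L-u$ and $M_\Omega=j+u$, where $0\le u\le M-j$. For $i=0,\dots,j$,
\[
(L-u-i)(j+u-i)-(L-i)(j-i)=u(L-j-u)\ge0 .
\]
Since $b\ge j+u$, definition (\ref{eqn:dab}) gives $d_{a,b}\ge d_{L,j}$ on $[0,j]$. Equality holds in both networks when $u=0$. These cuts therefore contribute exactly $\min_{j\le M}d_{L,j}(jr)$.

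Next consider the cuts with $\nu_\Omega=1$, $M_\Omega=M$, and $a\ge1$. On $[0,1]$ we have $d_{a,b}(r)\ge ab(1-r)$, with equality if $a=1$. With cooperation, $ab\ge a(L-a+1)\ge L$. These cuts then have exponent at least $d_{L,1}(r)=L(1-r)$, and they do not change the minimum. Without cooperation, $ab=aM$, and the smallest exponent is $M(1-r)$. This proves the general formulas.

Finally, let $\beta=2$. The function $d_{L,j}$ is convex, vanishes at $j$, and has final slope $-(L-j+1)$. So $d_{L,j}(jr)\ge j(L-j+1)(1-r)\ge L(1-r)$, with equality at $j=1$.
\end{IEEEproof}

\section{Examples}\label{sect:examples}
\begin{example}
Theorem \ref{thm:capacity} fails for scalar coefficients. Take the real non-cooperative network with $L=M=2$, with $h_{11}=P^{-1/4}$, and with the other three gains equal to one. Then $R^+=\frac12\log P+O(1)$, so $C=(\frac12+o(1))\log P$.

Consider a scalar code of rate $R$. If $a_{11}\ne0$ in $\F_p$, then receiver 1 can recover $\bb{w}_1$ when given $\bb{w}_2$. Hence $R\le\frac14\log P+O(1)$. If $a_{11}=0$, then receiver 1 recovers $\bb{w}_2$, and Fano's inequality gives
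\begin{align*}
2nR-o(n)&\le I(\bb{w}_2;\bb{y}_1)+I(\bb{w}_1;\bb{y}_1,\bb{y}_2|\bb{w}_2)\\
&=I(\bb{w}_1,\bb{w}_2;\bb{y}_1)+I(\bb{w}_1;\bb{y}_2|\bb{y}_1,\bb{w}_2)\le\tfrac n2\log P+\tfrac n4\log P+O(n).
\end{align*}
The last step holds because, given $\bb{x}_2$, the vector $\bb{y}_2-P^{1/4}\bb{y}_1$ is Gaussian with variance $1+P^{1/2}$. Scalar codes are thus limited to $\frac38\log P+O(1)$.
\end{example}

\begin{example}
For real Rayleigh gains and $L=M=2$, Theorem \ref{thm:dmt} gives
\[
d^*_{\mathrm c}(r)=\begin{cases}2(1-r),&r\le2/5,\\4-7r,&2/5\le r\le1/2,\\1-r,&r\ge1/2.\end{cases}
\]
At low multiplexing gain, the typical outage is a fade of both links into one receiver. At high multiplexing gain, it is a nearly singular $\bb{H}$. The bound $L(1-r)$ of \cite{NA} is thus always tight for complex gains, but it can be loose for real gains.
\end{example}

\section{Conclusion}\label{sect:conclusion}
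Every Gaussian network can be operated as a linear finite-field network at a cost that is asymptotically negligible on each cut, uniformly in the gains. This determines the computation capacity to first order and the DMT exactly, for any number of receivers. The cost cannot be made bounded in general, although cooperation makes it bounded in the two-by-two network.

Three questions remain. Our constant $c(K,\epsilon)$ is computable but very large, and the order of the worst-case gap is unknown between $\sqrt{R^+}$ and $o(R^+)$. We do not know whether cooperation gives a constant gap in larger networks. Finally, our achievability results use matrix coefficients, and they do not determine the multi-receiver DMT when the coefficients must be scalars.

\appendices
\section{Proofs of the Converses}\label{app:upper}
\begin{IEEEproof}[Proof of Theorem \ref{thm:upper}]
Fix $\Omega$. Let $\cl{S}$ be the set of transmitters inside it and $\cl{T}$ the set of receivers outside it. The block rows of the coefficient matrix indexed by $\cl{T}$ have rank $kM_\Omega$. Deleting the block columns outside $\cl{S}$ lowers this rank by at most $k(L-L_\Omega)$. If $M_\Omega=M$ and $\cl{S}\ne\emptyset$, the second admissibility condition shows that the remaining rank is also at least $k$. Hence $H(\bb{f}_{\cl{T}}|\bb{w}_{\cl{S}^c})\ge\nu_\Omega k\log p$. If the error probability is $P_e$, Fano's inequality gives
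\[
(\nu_\Omega-MP_e)k\log p\le1+I(\bb{w}_{\cl{S}};\bb{y}_{\Omega^c}^n|\bb{w}_{\cl{S}^c}).
\]
The inputs of $\Omega^c$ are determined by $\bb{w}_{\cl{S}^c}$ and the past outputs of $\Omega^c$. By the chain rule, the Gaussian entropy bound, and concavity, the mutual information is at most $\frac{\beta n}2\log\det(\bb{I}+\bb{H}_\Omega\bb{\Sigma}\bb{H}_\Omega^*)$. Here $\bb{\Sigma}$ is the time-averaged second-moment matrix of the inputs of $\Omega$. Since $\bb{\Sigma}\preceq KP\bb{I}$, this is at most $n(C_\Omega+\frac{\beta K}2\log K)$.
\end{IEEEproof}

For Theorem \ref{thm:penalty} we work in the group $\mathbb{G}=\R^n\times\F_p^k$, with $\ent$ taken relative to Lebesgue measure times counting measure. For random elements $U,V$ of $\mathbb{G}$, let $\delta(V,U)=I(V;V+U)$, evaluated on independent copies. A pair $\varphi=(\alpha,\bb{M})\in\R\times\F_p^{k\times k}$ acts on $\mathbb{G}$ componentwise, and these pairs form a ring.

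\begin{lemma}\label{lem:ruzsa}
For all $U,U',V$ and all $\varphi$,
\begin{equation}\label{eqn:triangle}
\delta(V,U)\le\delta(V,U')+\delta(U',U),\qquad\delta(\varphi V,\varphi U)\le\delta(V,U).
\end{equation}
If $\ent(U)$ is finite and $\ell(\varphi)=\delta(\varphi U,U)$, then
\begin{equation}\label{eqn:length}
\ell(\varphi\psi)\le\ell(\varphi)+\ell(\psi),\qquad\ell(\varphi+\psi)\le\ell(\varphi)+\ell(\psi)+2\ell(1),\qquad\ell(-1)\le2\ell(1).
\end{equation}
\end{lemma}
\begin{IEEEproof}
For independent variables, the chain rule and data processing give
\[
I(V;V+U)\le I(V,U';V+U'+U)\le I(V;V+U')+I(U';U'+U).
\]
The second part of (\ref{eqn:triangle}) is data processing. Together they give $\ell(\varphi\psi)\le\delta(\varphi\psi U,\varphi U)+\delta(\varphi U,U)\le\ell(\psi)+\ell(\varphi)$.

Now let $U,U',U''$ be i.i.d. Conditional independence gives
\[
\delta((\varphi+\psi)U,U'+U'')\le I(U;\varphi U+U',\psi U+U'')\le\ell(\varphi)+\ell(\psi).
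\]
The chain rule gives $\delta(U'+U'',U)\le2\ell(1)$. The bound for sums follows from (\ref{eqn:triangle}). Finally,
\[
\ell(-1)=I(U;U'-U)\le I(U;U+U'',U'+U'')\le2\ent(U+U')-2\ent(U)=2\ell(1).
\]
\end{IEEEproof}

The idea of the converse is that a good code forces a finite-field matrix to imitate the gain $h$. At the resolution of the channel, $bh-a$ is both nilpotent and an inverse of $2^\kappa$. No matrix has both properties.

\begin{IEEEproof}[Proof of Theorem \ref{thm:penalty}]
Here $\frac12\log P=\kappa^2$, and implied constants depend only on $a$ and $b$. For large $\kappa$, the gain $h$ is bounded, and bounded away from zero.

{\bf Achievability:} By \cite{NG}, receivers with gain vectors $\bb{h}_m$ can decode the combinations with integer coefficient vectors $\bb{a}_m$, over large prime fields, at any rate below
\[
\min_m\ \frac12\log\frac{1+P\norm{\bb{h}_m}^2}{\norm{\bb{a}_m}^2+P\big(\norm{\bb{a}_m}^2\norm{\bb{h}_m}^2-(\bb{a}_m^T\bb{h}_m)^2\big)} .
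\]
Take the linearly independent vectors $\bb{a}_1=(1,1)$ and $\bb{a}_2=(2^\kappa a+1,2^\kappa b)$. The factor multiplying $P$ in the denominator is zero for $m=1$. For $m=2$ it is $4^\kappa(bh-a-2^{-\kappa})^2<1/P$. So the rate $\kappa^2-\kappa-O(1)$ is achievable.

{\bf Reduction to invertible coefficients:} For the converse, consider a code of rate $R$ whose error probability is so small that $H(\bb{f}_m|\bb{y}_m)=O(n)$. Put $\theta=1+[\kappa^2-R]^+$. When $g=0$ the transmitters observe only noise. By Markov's inequality we may fix this noise, at the cost of a factor of four in power and error probability. So we may assume that $\bb{x}_l$ is a function of $\bb{w}_l$.

Let $\bb{n}$ denote fresh standard Gaussian noise. For a discrete pair $(W,\bb{s})$ and $0<\sigma\le\sigma'$,
\begin{equation}\label{eqn:noise}
0\le H(W|\bb{s}+\sigma'\bb{n})-H(W|\bb{s}+\sigma\bb{n})\le I(\bb{s};\bb{s}+\sigma\bb{n})-I(\bb{s};\bb{s}+\sigma'\bb{n})\le n\log\frac{\sigma'}{\sigma}.
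\end{equation}
The middle inequality is data processing conditioned on $W$. The last holds because adding noise increases differential entropy.

The pair $(\bb{f}_1,\bb{f}_2)$ determines both messages. Given the other message, $(\bb{y}_1,\bb{y}_2)$ amounts to one Gaussian observation of $\bb{x}_l$, with noise variance of order one. So (\ref{eqn:noise}) gives
\begin{equation}\label{eqn:single}
H(\bb{w}_l|\bb{x}_l+\sigma\bb{n})=O(n)\qquad\text{for }\sigma\in\{1,1/|h|\}.
\end{equation}
Since $\bb{f}_m$ is uniform,
\begin{align*}
(k-\rank\bb{A}_{2m})\log p=I(\bb{w}_1;\bb{f}_m)&\le I(\bb{w}_1,\bb{w}_2;\bb{y}_m)-I(\bb{w}_2;\bb{y}_m|\bb{w}_1)+O(n)\\
&\le n\kappa^2-nR+O(n)\le O(n\theta).
\end{align*}
The same argument applies to $\bb{A}_{1m}$. Choose invertible matrices $\bb{A}'_{lm}$ with $\rank(\bb{A}'_{lm}-\bb{A}_{lm})=k-\rank\bb{A}_{lm}$, and let $\bb{f}_m'=\sum_l\bb{A}'_{lm}\bb{w}_l$. Then $H(\bb{f}_m'-\bb{f}_m)=O(n\theta)$, so $H(\bb{f}_m'|\bb{y}_m)=O(n\theta)$.

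{\bf Approximate invariance:} With independent standard noises $\bb{n}_l'$, define
\[
U_l=(\bb{x}_l+\bb{n}'_l,\ \bb{A}'_{l1}\bb{w}_l),\qquad\tau=\big(h,\ \bb{A}'_{21}(\bb{A}'_{22})^{-1}\bb{A}'_{12}(\bb{A}'_{11})^{-1}\big).
\]
Then $\ent(U_l)=nR+\frac n2\log2\pi e$. Also, in distribution,
\begin{align*}
U_1+U_2&=(\bb{x}_1+\bb{x}_2+\sqrt2\,\bb{n},\ \bb{f}_1'),\\
\tau U_1+U_2&=\big(h\bb{x}_1+\bb{x}_2+\sqrt{1+h^2}\,\bb{n},\ \bb{A}'_{21}(\bb{A}'_{22})^{-1}\bb{f}_2'\big).
\end{align*}
By the power constraint and (\ref{eqn:noise}), both sums have entropy at most $n\kappa^2+O(n\theta)$. Hence $\delta(U_1,U_2)$, $\delta(U_2,U_1)$, and $\delta(\tau U_1,U_2)$ are all $O(n\theta)$. Apply Lemma \ref{lem:ruzsa} with $U=U_2$. By (\ref{eqn:triangle}),
\[
\ell(1)\le\delta(U_2,U_1)+\delta(U_1,U_2)=O(n\theta),\qquad\ell(\tau)\le\delta(U_2,U_1)+\delta(\tau U_1,U_2)=O(n\theta).
\]
Put $\chi=b\tau-a$, $\varphi_1=\chi^\kappa$, and $\varphi_2=2^\kappa\chi-1$. By (\ref{eqn:length}), both $\ell(\chi)$ and $\ell(2)$ are $O(n\theta)$. Applying (\ref{eqn:length}) again gives
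\begin{equation}\label{eqn:short}
\ell(\varphi_1)+\ell(\varphi_2)=O(\kappa n\theta).
\end{equation}

{\bf Incompatible relations:} By (\ref{eqn:near}), the real components of $\varphi_1$ and $\varphi_2$ have magnitude at most $2/\sqrt P$. Let $\varphi=(\alpha,\bb{M})$ be either one, and let $(\bb{s},\bb{v})$ and $(\bb{s}',\bb{v}')$ be independent copies of $U$. Then
\[
\ell(\varphi)=\big[\ent(\bb{s}'+\alpha\bb{s})-\ent(\bb{s}')\big]+H(\bb{v}'+\bb{M}\bb{v}|\bb{s}'+\alpha\bb{s})-H(\bb{v}'|\bb{s}').
\]
The bracket is nonnegative, and the last entropy is $O(n)$ by (\ref{eqn:single}). In the middle term we condition also on $\bb{v}'$, which determines the codeword in $\bb{s}'$. That term is then at least
\[
H(\bb{M}\bb{v}|\bb{n}+\alpha\bb{s})\ge H(\bb{M}\bb{v})-I(\bb{s};\bb{n}+\alpha\bb{s})\ge\rank(\bb{M})\log p-O(n),
\]
because $\alpha\bb{s}$ has bounded power. So $\ell(\varphi)\ge\rank(\bb{M})\log p-O(n)$.

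Let $\bb{E}$ be the finite-field component of $\chi$. If $\bb{E}^\kappa\bb{w}=\bb{0}$ and $2^\kappa\bb{E}\bb{w}=\bb{w}$, then $\bb{w}=(2^\kappa\bb{E})^\kappa\bb{w}=\bb{0}$. In every characteristic, therefore, the ranks of $\bb{E}^\kappa$ and $2^\kappa\bb{E}-\bb{I}$ sum to at least $k$. With (\ref{eqn:short}) this gives $\kappa^2-\theta\le R\le O(\kappa\theta)$. Hence $\theta$ is at least a positive constant times $\kappa$, which proves the lower bound on the gap for large $\kappa$.

{\bf Fixed channels:} For each $j$, take the union of the open intervals (\ref{eqn:near}) over all $(a,b,\kappa)$ for which the lower bound just proved applies and exceeds $j$. This open set accumulates at every rational other than $0$ and $1$, so it is dense. By Baire's theorem, the intersection over $j$ is a dense $G_\delta$ set. The gap is unbounded at each of its points.
\end{IEEEproof}

\section{Outage Exponents for Real Rayleigh Gains}\label{app:real}
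We prove (\ref{eqn:mimo}) for $\beta=1$ by the method of \cite{ZT}. Assume $a\ge b$, and let $\sigma_1\ge\dots\ge\sigma_b$ be the singular values. In singular-value coordinates, Lebesgue measure is proportional to $\prod_i\sigma_i^{a-b}\prod_{i<j}(\sigma_i^2-\sigma_j^2)$ times the invariant measure on the singular vectors. The density of $\bb{H}$ is $e^{-\sum_i\sigma_i^2}\prod_{l,m}2h_{lm}$ on positive matrices, and each entry is at most $\sigma_1$. The joint density of the singular values is therefore at most a constant times
\begin{equation}\label{eqn:density}
\sigma_1^{ab}\prod_{i=1}^b\sigma_i^{a+b-2i}e^{-\sigma_i^2}.
\end{equation}

For a matching lower bound, fix a small $\zeta>0$ and suppose that $\sigma_{i+1}\le\zeta\sigma_i$ for all $i$. Restrict the leading left and right singular vectors to lie within $\zeta$ of the normalized all-ones vectors. This set of singular vectors has positive measure. On it, every entry of $\bb{H}$ is at least a positive constant times $\sigma_1$. So (\ref{eqn:density}) is also a lower bound, up to a constant, on this region of singular values.

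Substitute $\sigma_i^2=P^{-\alpha_i}$. For large $P$, the region above contains any fixed compact set of points with $\alpha_1<\dots<\alpha_b$. The exponential factors make negative $\alpha_i$ negligible. By Laplace's method, the outage exponent is the minimum of
\[
\frac{ab}2\,\alpha_1+\frac12\sum_{i=1}^b(a+b-2i+1)\alpha_i
\]
over $0\le\alpha_1\le\dots\le\alpha_b$ with $\sum_i[1-\alpha_i]^+\le x$. The weights decrease with $i$. As $x$ decreases from $b$, the minimizer therefore raises $\alpha_b,\alpha_{b-1},\dots$ from $0$ to $1$ in turn. The minimum is linear between consecutive integers. It equals $\frac12(a-x)(b-x)$ at integers $x\ge1$, and it equals $ab$ at $x=0$. This is (\ref{eqn:dab}).

\end{document}
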